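\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\g}{\mathfrak g}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\Tc}{\mathcal T}
\newcommand{\T}{\mathsf T}
\newcommand{\D}{\mathsf D}
\newcommand{\di}{\,\mathrm d}
\newcommand{\dcc}{d_{\mathrm{cc}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\bB}{\boldsymbol B}
\newcommand{\bX}{\boldsymbol X}
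\newcommand{\bY}{\boldsymbol Y}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\bOm}{\boldsymbol\Omega_{\mathbb G}}
\newcommand{\eps}{\varepsilon}

\title[Transport inequalities with horizontal control]{Talagrand Inequalities with Horizontal Control for Path Spaces over Carnot Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the Talagrand inequality of Friz, Kremp, Laschos, Liero and Robinson for the law of Brownian motion on a Carnot group. Their cost is the Cameron--Martin norm of the shift between two paths, and it does not control the Carnot--Carath\'eodory distance between the endpoints. We show that, in any step, a single coupling bounds by the relative entropy both this norm and the Carnot--Carath\'eodory distances between the increments along a given partition. The constant does not depend on the partition. For this larger cost, the top-down projection from path space to the group is valid. The coupling is obtained by adding a divergence-free vector field on Wiener space to F\"ollmer's drift. We also determine the limits of the result on non-commutative groups. The coupling cannot be adapted and the constant cannot be the Gaussian one. The distance can be controlled at finitely many times, but for the uniform distance the $\Tc_p$ inequality holds only when $p=1$.
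\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be a Polish space, $c\colon E\times E\to[0,\infty]$ a Borel cost and $p\ge1$. For probability measures $\mu,\nu$ on $E$, set
\[
\T_{c,p}(\mu,\nu)=\inf\bigl\{\E[c^p(X,Y)]^{1/p}: X\sim\mu,\ Y\sim\nu\bigr\}.
\]
With $H$ the relative entropy, we write $\mu\in\Tc_p(E,c,\alpha)$ if
\[
\T_{c,p}^2(\mu,\nu)\le\frac2\alpha H(\nu\|\mu)\qquad\text{for all }\nu .
\]
The $\Tc_2$ inequality goes back to Talagrand \cite{Ta96} for Gaussian measures, and it follows from the log-Sobolev inequality \cite{OV00,GL13}. Wiener measure satisfies it with $\alpha=1$ for the Cameron--Martin cost \cite{FU04,DGW04,Le13}. That cost dominates the distance between endpoints, so the inequality on path space contains the one on $\R^d$. This is known as the \emph{top-down} argument.

Now let $\G$ be a Carnot group with Carnot--Carath\'eodory distance $\dcc$. Let $\bmu$ be the law on $\bOm=C_0([0,1],\G)$ of Brownian motion on $\G$, and let $\bmu_1$ be its marginal at time one, the heat kernel measure. For free groups, $\bmu$ is the law of the Brownian rough path. Two kinds of cost arise on $\bOm$. The first is
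\[
C_\cH(\bom,\bar\bom)=
\begin{cases}\|h\|_\cH&\text{if }\bar\bom=T_h\bom\text{ with }h\in\cH,\\ +\infty&\text{otherwise,}\end{cases}
\]
where $T_h$ is the shift in the Cameron--Martin direction $h$. The second depends on a partition $\cP=\{0=t_0<\dots<t_n=1\}$. With $\tau_k=t_k-t_{k-1}$ and $\bom_{s,t}=\bom_s^{-1}\bom_t$, it is
\[
C_\cP^2(\bom,\bar\bom)=\sum_{k=1}^n\frac1{\tau_k}\,\dcc^2\bigl(\bom_{t_{k-1},t_k},\bar\bom_{t_{k-1},t_k}\bigr).
\]
For $\cP=\{0,1\}$, the cost $C_\cP$ is the distance between the endpoints.

The main theorem of Friz, Kremp, Laschos, Liero and Robinson \cite{FKLLR26}, which builds on Riedel \cite{Ri17}, states that $\bmu\in\Tc_2(\bOm,C_\cH,1)$ in step $2$. On H-type groups they also prove $\Tc_2$ for $\bmu_1$, using the gradient estimates of \cite{Li06,El10}, and deduce $\Tc_2$ for $C_\cP$ along dyadic partitions. Very recently, Baudoin and Yang \cite[Theorem E and Proposition 5.1]{BY26} proved that gradient estimate, and hence the log-Sobolev inequality for $\bmu_1$, on every Carnot group. Together with \cite[Sections 5--7]{FKLLR26}, this removes the H-type assumption. So each of the two costs, taken alone, is known to satisfy a $\Tc_2$ inequality.

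These inequalities are realised by different couplings, and neither controls the other cost. A coupling of increments says nothing about the paths between partition times. In the other direction, if $\bnu$ is the shift of $\bmu$ by a linear path of norm $\eps$, then the entropy is $\eps^2/2$, while the $C_\cH$-optimal coupling can give a squared distance of order $\eps$ between the endpoints. This is why the top-down argument fails in \cite[Section 6.2]{FKLLR26}. We show that one coupling can nevertheless do both jobs. Our results are as follows, where $\vee$ denotes the maximum.

\begin{theorem}[{\em Joint inequality}, cf.\ Theorem \ref{thm:main}]\label{thm:A}
Let $\G$ be a Carnot group of rank $d$ and step $r$. There is $\alpha=\alpha(d,r)>0$ such that, for every partition $\cP$,
\[
\bmu\in\Tc_2(\bOm,\,C_\cH\vee C_\cP,\,\alpha).
\]
\end{theorem}

Up to the value of the constant, this contains both of the inequalities above. In particular, it projects to $\bmu_1\in\Tc_2(\G,\dcc,\alpha)$ (Corollary \ref{cor:topdown}). One may also control positions in place of increments. Put $d_\cP(\bom,\bar\bom)=\max_k\dcc(\bom_{t_k},\bar\bom_{t_k})$ and $d_\infty(\bom,\bar\bom)=\sup_t\dcc(\bom_t,\bar\bom_t)$.

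\begin{theorem}[{\em Finitely many times vs.\ all times}, cf.\ Theorems \ref{thm:main} and \ref{thm:uniform}]\label{thm:B}~
\begin{itemize}
\item[(i)] For every $\cP$ there is $\alpha_\cP>0$ such that $\bmu\in\Tc_2(\bOm,C_\cH\vee d_\cP,\alpha_\cP)$.
\item[(ii)] If $r\ge2$, then $\bmu\in\Tc_p(\bOm,d_\infty,\alpha)$ holds for some $\alpha>0$ if and only if $p=1$.
\end{itemize}
\end{theorem}

The inequality for $C_\cH$ alone has constant $1$ and is attained by adapted couplings \cite[Section 3]{FKLLR26}. Both features are necessarily lost for the larger cost.

\begin{theorem}[{\em Constant and adaptedness}, cf.\ Propositions \ref{prop:const} and \ref{prop:adapted}]\label{thm:C}
Let $r\ge2$ and let $\cP$ be any partition.
\begin{itemize}
\item[(i)] Theorem \ref{thm:A} is false with $\alpha=1$.
\item[(ii)] If only adapted couplings are allowed, it is false for every $\alpha>0$.
\end{itemize}
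\end{theorem}

The proof of (i) also gives a negative answer to the question that closes \cite[Section 6.4]{FKLLR26}: for fixed marginals, the discretised transport costs need not converge to $\T_{C_\cH,2}$.

To prove Theorem \ref{thm:A}, we switch on F\"ollmer's drift \cite{Fo86,Le13} progressively in time. The push given at time $t$ moves the endpoint in a non-horizontal direction. We cancel the non-horizontal part by a perturbation of the \emph{future} of the path that preserves Wiener measure, and we integrate the resulting vector field by the superposition principle of Ambrosio and Trevisan \cite{AT14}. The perturbation is a vector-field version of the Malliavin integration by parts used by Driver and Melcher \cite{DM05,Me08} to obtain gradient bounds. The link between such bounds and couplings at a fixed time is due to Kuwada \cite{Ku10}. The usefulness of anticipating couplings on the Heisenberg group is known from \cite{BGM18,BJ20}, and Theorem \ref{thm:C}(ii) is in the spirit of the obstruction found in \cite{BJ20}. We do not use \cite{BY26}.

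Section \ref{sec:setting} fixes notation, defines the shift in any step and states the results that we quote. The divergence-free correction is built in Section \ref{sec:corr} and the coupling in Section \ref{sec:coupling}. Section \ref{sec:sharp} contains the negative results, and Section \ref{sec:beyond} comments on other groups.

\section{Setting}\label{sec:setting}

\subsection{Carnot groups}
Let $\G$ be a simply connected Lie group with Lie algebra $\g=\cV_1\oplus\dots\oplus\cV_r$, where $[\cV_1,\cV_j]=\cV_{j+1}$, $\cV_r\ne0$ and $\cV_{r+1}=0$. We identify $\G$ with $\g$ by exponential coordinates, and elements of $\g$ with left-invariant vector fields. Fix an inner product for which the layers are orthogonal, and an orthonormal basis $V_1,\dots,V_d$ of $\cV_1=\R^d$. Let $\pi_j$ be the projection onto $\cV_j$. The dilation $\delta_\lambda$ multiplies $\cV_j$ by $\lambda^j$ and is an automorphism.

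For an absolutely continuous curve $z$, let $z^{-1}\dot z\in\g$ be its left-trivialised velocity. The curve is \emph{horizontal} if $z^{-1}\dot z\in\cV_1$ almost everywhere, and $\dcc$ is the infimum of the lengths $\int|z^{-1}\dot z|$ of horizontal curves joining two points. With $|x|_\G=\dcc(0,x)$ we have
\begin{equation}\label{eq:norm}
|\delta_\lambda x|_\G=\lambda|x|_\G,\qquad|\pi_1x|\le|x|_\G,\qquad|\pi_jx|\le C|x|_\G^j .
\end{equation}

Let $\mu$ be Wiener measure on $\Omega=C_0([0,1],\R^d)$, with coordinate process $B$, filtration $(\cF_t)$ and Cameron--Martin space $\cH=\{h:h_0=0,\ \dot h\in L^2\}$. Brownian motion on $\G$ is the solution of $\mathrm d\bB=\sum_iV_i(\bB)\circ\mathrm dB^i$, $\bB_0=0$. The law $\bmu_1$ of $\bB_1$ has a smooth, strictly positive density $\mathfrak p$ that vanishes at infinity \cite[Chapter IV]{VSC92}.

\subsection{Lifting and shifting paths}
For absolutely continuous $\omega\in\Omega$, let $\Psi(\omega)\in\bOm$ be the horizontal curve with velocity $\dot\omega$. For general $\omega$, let $\omega^{(m)}$ be its dyadic piecewise linear interpolations. Set $\Psi(\omega)=\lim_m\Psi(\omega^{(m)})$ on the Borel set $\Omega_0$ where this uniform limit exists, and $\Psi(\omega)=0$ elsewhere. Then $\mu(\Omega_0)=1$ and $\bB=\Psi(B)$ almost surely \cite[Chapters 9 and 13]{FV10}. Since $\pi_1\Psi$ is the identity on $\Omega_0$, every $\bnu\ll\bmu$ can be written as
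\begin{equation}\label{eq:liftnu}
\bnu=\Psi_\sharp\nu\quad\text{with}\quad\nu=(\pi_1)_\sharp\bnu\ll\mu,\qquad H(\nu\|\mu)=H(\bnu\|\bmu).
\end{equation}

Variation of constants defines the shift of any continuous path, whatever the step.

\begin{definition}[Shift]
For $\bom\in\bOm$ and $h\in\cH$, set $(T_h\bom)_t=\gamma_t\bom_t$, where $\gamma_0=0$ and $\gamma_t^{-1}\dot\gamma_t=\Ad_{\bom_t}\dot h_t$. For $0\le a<b\le1$, set
\[
J^{a,b}_{\bom}h=\int_a^b\Ad_{\bom_{s,b}^{-1}}\dot h_s\di s\in\g .
\]
\end{definition}

\begin{lemma}\label{lem:shift}~
\begin{itemize}
\item[(i)] The map $(h,\bom)\mapsto T_h\bom$ is continuous, $T_kT_h=T_{h+k}$, and $\pi_1T_h\bom=\pi_1\bom+h$.
\item[(ii)] If $\omega\in\Omega_0$ and $h\in\cH$, then $\omega+h\in\Omega_0$ and $\Psi(\omega+h)=T_h\Psi(\omega)$.
\item[(iii)] We have $\bom_{a,b}^{-1}(T_h\bom)_{a,b}=J^{a,b}_{\bom}h+R$, where $|R|\le C\|\dot h\|_{L^1}^2$ uniformly for $\bom$ and $\|\dot h\|_{L^1}$ in bounded sets. Moreover, $|\pi_2R|\le C\|\dot h\|_{L^1}^2$ with $C$ depending only on $\G$.
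\end{itemize}
\end{lemma}

\begin{proof}
By nilpotency, the solution of $\gamma^{-1}\dot\gamma=f$ started at $0$ equals $\int f$ plus finitely many iterated integrals of brackets of $f$. This gives continuity. If $\omega$ is absolutely continuous, then $\gamma\Psi(\omega)$ has velocity $\dot h+\dot\omega$, so $T_h\Psi(\omega)=\Psi(\omega+h)$. Horizontal curves are dense in $\bOm$, and (i) follows. For (ii), note that $h^{(m)}\to h$ in $\cH$, so that
\[
\Psi((\omega+h)^{(m)})=T_{h^{(m)}}\Psi(\omega^{(m)})\to T_h\Psi(\omega).
\]
For (iii), $\bom_{a,b}^{-1}(T_h\bom)_{a,b}$ is the value at $s=b$ of the curve $s\mapsto\bom_b^{-1}\gamma_{a,s}\bom_b$. This curve starts from $0$ at $s=a$ and has velocity $f_s=\Ad_{\bom_{s,b}^{-1}}\dot h_s$. Apply the expansion above, and observe that the second layer of the bracket terms involves only $\pi_1f=\dot h$.
\end{proof}

By (i) and (ii), $T_h$ agrees in step $2$ with the shift of \cite{FKLLR26}. The cost $C_\cH$ is Borel, because $h$ is determined as $\pi_1\bar\bom-\pi_1\bom$.

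\subsection{Preliminaries from stochastic analysis}\label{sec:prelim}

\subsubsection*{Malliavin calculus}
Let $\DD^\infty(E)$ be the space of Malliavin smooth random variables with values in a Hilbert space $E$. Let $\D$ be the derivative, $\D_UF=\langle\D F,U\rangle_\cH$, and let $\D^*$ be the adjoint, so that $\E[\D_UF]=\E[F\,\D^*U]$. Smoothness is preserved by products, by $\D$ and by $\D^*$ \cite[Chapter 1]{Nu06}. The coordinates of $\bB$ are iterated integrals, hence smooth. Writing $J=J^{0,1}_{\bB}$, we have for every polynomial $f$ on $\G$
\begin{equation}\label{eq:chain}
\D_U\bigl(f(\bB_1)\bigr)=\bigl((JU)f\bigr)(\bB_1).
\end{equation}
The reduced Malliavin matrix
\[
\mathcal C=\sum_{i=1}^d\int_0^{1/2}\Ad_{\bB_s}V_i\otimes\Ad_{\bB_s}V_i\di s
\]
satisfies $(\det\mathcal C)^{-1}\in L^p$ for all $p<\infty$. This is Malliavin's form of H\"ormander's theorem; see \cite{Me08} for Lie groups, or \cite[Section 4]{Ha11}. Consequently $\mathcal C^{-1}$ is smooth.

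\subsubsection*{F\"ollmer's drift}
If $H(\nu\|\mu)<\infty$, there is a predictable process $u$ such that $B-\int_0^\cdot u_s\di s$ is a Brownian motion under $\nu$ and
\begin{equation}\label{eq:follmer}
\int_0^1m_t^2\di t=2H(\nu\|\mu),\qquad\text{where }m_t^2=\E_\nu|u_t|^2 ;
\end{equation}
see \cite{Fo86,Le13}.

\subsubsection*{Superposition principle}
We use \cite[Theorem 7.1]{AT14}. Let $(\eta_t)_{t\in[0,1]}$ be a weakly continuous curve of probability measures on $\R^\N$. Let $b^j_t(x)$ be jointly Borel with $\int_0^1\int|b^j_t|\di\eta_t\di t<\infty$ for every $j$. Assume that, for every $f\in C_b^1$ depending on finitely many coordinates,
\[
\int f\di\eta_t=\int f\di\eta_0+\int_0^t\!\!\int\sum_jb^j_s\,\partial_jf\di\eta_s\di s .
\]
Then there is a continuous $\R^\N$-valued process $(x_t)$ with $x_t\sim\eta_t$ for all $t$ and, almost surely, $x^j_t=x^j_0+\int_0^tb^j_s(x_s)\di s$ for all $j$ and $t$.

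\section{A divergence-free correction on Wiener space}\label{sec:corr}

In this section we show that any infinitesimal displacement of $\bB_1$ can be made horizontal by a perturbation of $B$ that preserves its law. Let $\cH'$ be the space of $h\in\cH$ with $\dot h=0$ on $(1/2,1]$.

\begin{lemma}\label{lem:divfree}
For every $Z\in\DD^\infty(\g)$ there is $\kappa\in\DD^\infty(\cH')$ such that $\D^*\kappa=0$ and $Z+J\kappa\in\cV_1$ almost surely.
\end{lemma}

\begin{proof}
For $Y\in\g$, define $\widetilde Y\in\DD^\infty(\cH')$ by
\[
\frac{\mathrm d}{\mathrm ds}\widetilde Y_s=\mathbf 1_{[0,1/2]}(s)\sum_i\bigl\langle\Ad_{\bB_s}V_i,\ \mathcal C^{-1}\Ad_{\bB_1}Y\bigr\rangle V_i .
\]
Since $\bB_{s,1}^{-1}=\bB_1^{-1}\bB_s$, we have $J\widetilde Y=Y$.

For $U,W\in\DD^\infty(\cH')$, consider the divergence of the bivector $U\wedge W$,
\[
\beta=\D_UW-\D_WU-(\D^*U)W+(\D^*W)U\in\DD^\infty(\cH').
\]
The second derivative of any $\Phi\in\DD^\infty(\R)$ is symmetric, so
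\begin{equation}\label{eq:beta}
\D_\beta\Phi=\D_U\D_W\Phi-\D_W\D_U\Phi-(\D^*U)\D_W\Phi+(\D^*W)\D_U\Phi .
\end{equation}
By duality, the right-hand side has mean zero. Hence $\D^*\beta=0$.

Take $U=F\widetilde X$ and $W=\widetilde Y$, with $F\in\DD^\infty(\R)$ and $X,Y\in\g$. For $\Phi=f(\bB_1)$ with $f$ a polynomial, \eqref{eq:chain} gives
\[
\D_U\D_W\Phi=F\,(XYf)(\bB_1),\qquad
\D_W\D_U\Phi=(\D_WF)(Xf)(\bB_1)+F\,(YXf)(\bB_1).
\]
Inserting this in \eqref{eq:beta} and letting $f$ run over the coordinates, we find
\begin{equation}\label{eq:Jbeta}
J\beta=F[X,Y]+(F\,\D^*W-\D_WF)X-(\D^*U)Y .
\end{equation}

Now suppose that $Z$ takes values in $\cV_1\oplus\dots\oplus\cV_j$ with $j\ge2$. Then $\pi_jZ$ is a finite sum of terms $F[X,Y]$ with $F$ smooth, $X\in\cV_1$ and $Y\in\cV_{j-1}$. Subtract the corresponding fields $J\beta$ from $Z$. By \eqref{eq:Jbeta}, the result is smooth and takes values in $\cV_1\oplus\dots\oplus\cV_{j-1}$. Descending from $j=r$ to $j=2$ proves the lemma.
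\end{proof}

Apply the lemma to $Z=\Ad_{\bB_1^{-1}}V_i$ for $i=1,\dots,d$, choose Borel versions, and extend linearly. We obtain random linear maps $\kappa\colon\R^d\to\cH'$ and $A\colon\R^d\to\R^d$, and a constant $M\ge1$, such that for all $v\in\R^d$
\begin{equation}\label{eq:kappa}
\D^*(\kappa v)=0,\qquad\Ad_{\bB_1^{-1}}v+J\kappa v=Av,\qquad\E\|\kappa v\|_\cH^2\vee\E|Av|^2\le M|v|^2 .
\end{equation}

We next move this correction to an interval $[a,b]\subseteq[0,1]$. Let
\[
(\theta\omega)_s=(b-a)^{-1/2}(\omega_{a+(b-a)s}-\omega_a),\qquad s\in[0,1].
\]
Set $A^{a,b}=A\circ\theta$. Let $\kappa^{a,b}(\omega)v\in\cH$ be the path that vanishes on $[0,a]$, is constant on $[b,1]$, and takes the value $(\kappa(\theta\omega)v)_s$ at time $a+(b-a)s$. Both maps are jointly Borel in $(a,\omega)$. We call $F$ \emph{cylindrical} if it is a $C^1_b$ function of finitely many values of $\omega$.

\begin{proposition}\label{prop:corr}
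For all $0\le a<b\le1$ and $v\in\R^d$, the following hold under $\mu$.
\begin{itemize}
\item[(i)] $\kappa^{a,b}$ and $A^{a,b}$ depend only on the increments of $B$ in $[a,b]$. The time derivative of $\kappa^{a,b}v$ is supported in $[a,(a+b)/2]$.
\item[(ii)] $\E\|\kappa^{a,b}v\|_\cH^2\le M|v|^2/(b-a)$ and $\E|A^{a,b}v|^2\le M|v|^2$.
\item[(iii)] $\E[\D_{\kappa^{a,b}v}F\mid\cF_a]=0$ for every cylindrical $F$.
\item[(iv)] $\Ad_{\bB_{a,b}^{-1}}v+J^{a,b}_{\bB}\kappa^{a,b}v=A^{a,b}v$ almost surely.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\lambda=\sqrt{b-a}$. The path $\theta B$ is a Brownian motion, independent of the increments outside $[a,b]$. This gives (i) and (ii). When those outside increments are frozen, $F$ is a cylindrical function of $\theta B$, and $\D_{\kappa^{a,b}v}F$ is $\lambda^{-1}$ times its derivative along $\kappa(\theta B)v$. So (iii) follows from $\D^*(\kappa v)=0$.

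For (iv), we have $\bB_{a,a+(b-a)s}=\delta_\lambda\Psi(\theta B)_s$ for all $s$, almost surely. Also $\Ad_{\delta_\lambda x}y=\lambda^{-1}\delta_\lambda\Ad_xy$ for $y\in\cV_1$. By \eqref{eq:kappa}, the left-hand side of (iv) is therefore $\lambda^{-1}\delta_\lambda(A(\theta B)v)$. This equals $A(\theta B)v$, since that vector lies in $\cV_1$.
\end{proof}

\section{Talagrand with horizontal control -- Direct approach via a flow of shifts}\label{sec:coupling}

Fix a partition $\cP$ and a measure $\bnu$ with $H(\bnu\|\bmu)<\infty$. Let $\nu$ be as in \eqref{eq:liftnu}, and let $u$ and $m$ be as in \eqref{eq:follmer}. We write $c_\cP$ for constants that depend only on $\cP$ and $M$.

\subsection{The continuity equation}
Set
\[
\nu_t=\E_\mu\Bigl[\frac{\mathrm d\nu}{\mathrm d\mu}\Bigm|\cF_t\Bigr]\,\mu,\qquad t\in[0,1].
\]
This curve joins $\nu_0=\mu$ to $\nu_1=\nu$ and is continuous in total variation. The measure $\nu_t$ agrees with $\nu$ on $\cF_t$. Under $\nu_t$, the increments after time $t$ are Brownian and independent of $\cF_t$.

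For $t\in[t_{k-1},t_k)$ define
\begin{gather*}
w^k_t=A^{t,t_k}u_t,\qquad w^l_t=A^{t_{l-1},t_l}w^{l-1}_t\quad(k<l\le n),\\
K'_t=\kappa^{t,t_k}u_t,\qquad K''_t=\sum_{l=k+1}^n\kappa^{t_{l-1},t_l}w^{l-1}_t,\qquad K_t=K'_t+\sigma K''_t .
\end{gather*}
Here $\sigma\in\{0,1\}$ is a parameter. We will use $\sigma=0$ to control increments and $\sigma=1$ to control positions.

The vector $u_t$ is $\cF_t$-measurable and $w^l_t$ is $\cF_{t_l}$-measurable. By successive conditioning, Proposition \ref{prop:corr}(i)--(ii) gives
\begin{equation}\label{eq:moments}
\E_{\nu_t}|w^l_t|^2\le M^{l-k+1}m_t^2,\qquad
\E_{\nu_t}\|K'_t\|_\cH^2\le\frac{Mm_t^2}{t_k-t},\qquad
\E_{\nu_t}\|K''_t\|_\cH^2\le c_\cP m_t^2 .
\end{equation}
In the same way, whenever $m_t<\infty$, part (iii) gives
\begin{equation}\label{eq:null}
\E_{\nu_t}[\D_{K_t}F]=0\qquad\text{for every cylindrical }F.
\end{equation}

Let $(e_j)$ be the Faber--Schauder orthonormal basis of $\cH$, and let $\xi_j(\omega)=\int\langle\dot e_j,\mathrm d\omega\rangle$. Each $\xi_j$ is a linear combination of finitely many values of $\omega$. The map $\xi=(\xi_j)\colon\Omega\to\R^\N$ is linear, continuous and injective. Hence its image is Borel and its inverse is Borel. Set
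\[
b^j_t=\langle\dot e_j(t),u_t\rangle+\langle e_j,K_t\rangle_\cH .
\]

\begin{lemma}\label{lem:CE}
We have $\int_0^1\E_{\nu_t}|b^j_t|\di t<\infty$ for all $j$. If $F=f(\xi_1,\dots,\xi_N)$ with $f\in C^1_b$, then
\[
\E_{\nu_t}F=\E_\mu F+\int_0^t\E_{\nu_s}\Bigl[\sum_{j\le N}b^j_s\,\partial_jf(\xi)\Bigr]\di s .
\]
\end{lemma}

\begin{proof}
The function $\dot e_j$ is bounded, and the time derivative of $K'_t$ is supported in $[t,t_k]$. Thus $|\langle e_j,K'_t\rangle_\cH|\le\|\dot e_j\|_\infty\sqrt{t_k-t}\,\|K'_t\|_\cH$. Integrability now follows from \eqref{eq:moments} and \eqref{eq:follmer}.

Let $G_s=\sum_j\partial_jf(\xi)\dot e_j(s)$, which is bounded. The Clark--Ocone formula reads
\[
\E_\mu[F\mid\cF_t]=\E_\mu F+\int_0^t\langle\E_\mu[G_s\mid\cF_s],\mathrm dB_s\rangle .
\]
Take expectations under $\nu$, where $B-\int_0^\cdot u_s\di s$ is a Brownian motion. This yields
\[
\E_{\nu_t}F=\E_\mu F+\int_0^t\E_\nu\langle\E_\mu[G_s\mid\cF_s],u_s\rangle\di s=\E_\mu F+\int_0^t\E_{\nu_s}\langle G_s,u_s\rangle\di s .
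\]
The remaining part of $\sum_jb^j_s\partial_jf(\xi)$ is $\D_{K_s}F$, which contributes nothing by \eqref{eq:null}.
\end{proof}

\subsection{From the continuity equation to a flow of shifts}
Apply the superposition principle to $\eta_t=\xi_\sharp\nu_t$ and the fields $b^j_t\circ\xi^{-1}$, extended by zero outside $\xi(\Omega)$. Let $(x_t)$ be the resulting process. Put $Y^t=\xi^{-1}(x_t)$ if $x_t\in\xi(\Omega)$, and $Y^t=0$ otherwise. Then $Y^t\sim\nu_t$ for every $t$.

A bar denotes evaluation along this process: $\bar u_t=u_t(Y^t)$, $\bar K_t=K_t(Y^t)$, and so on. The barred quantities satisfy the bounds \eqref{eq:moments}, and $\E|\bar u_t|^2=m_t^2$.

\begin{proposition}\label{prop:flow}
Almost surely, $Y^t=Y^0+h^t$ for all $t\in[0,1]$, where
\[
h^t=\int_0^{t\wedge\,\cdot}\bar u_s\di s+\int_0^t\bar K_s\di s
\]
is a continuous curve in $\cH$. The last integral is a Bochner integral on compact subsets of each $[t_{k-1},t_k)$, and is improper at the points $t_k$. Moreover,
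\[
\E\|h^1\|_\cH^2\le
\begin{cases}(2+4M)\cdot2H(\nu\|\mu)&\text{if }\sigma=0,\\ c_\cP\,H(\nu\|\mu)&\text{if }\sigma=1.\end{cases}
\]
\end{proposition}

\begin{proof}
The first term of $h^t$ is continuous in $t$, and at $t=1$ its squared norm has mean $\int_0^1m_s^2\di s$. The term $\bar K''$ is integrable on $[0,1]$, with $\E(\int_0^1\|\bar K''_s\|_\cH\di s)^2\le c_\cP\int_0^1m_s^2\di s$.

To treat $\bar K'$, split $[t_{k-1},t_k)$ into the intervals
\[
I_{k,j}=[\,t_k-2^{-j}\tau_k,\ t_k-2^{-j-1}\tau_k),\qquad j\ge0,
\]
and let $R_{k,j}=\int_{I_{k,j}}\|\bar K'_s\|_\cH\di s$. For $s\in I_{k,j}$ we have $t_k-s\ge|I_{k,j}|$. By Cauchy--Schwarz and \eqref{eq:moments},
\[
\E R_{k,j}^2\le M\int_{I_{k,j}}m_s^2\di s,\qquad\text{so}\qquad\E\sum_{k,j}R_{k,j}^2\le M\int_0^1m_s^2\di s .
\]
For $s\in I_{k,j}$, the time derivative of $\bar K'_s$ is supported in $[s,(s+t_k)/2]\subset I_{k,j}\cup I_{k,j+1}$. Each time belongs to at most two of these unions. Hence, if $S$ is a Borel set that meets finitely many of the $I_{k,j}$,
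\[
\Bigl\|\int_S\bar K'_s\di s\Bigr\|_\cH^2\le2\sum_{(k,j):\,I_{k,j}\cap S\ne\emptyset}R_{k,j}^2 .
\]
So the improper integrals converge in $\cH$, the curve $t\mapsto h^t$ is continuous, and
\[
\E\Bigl\|\int_0^1\bar K'_s\di s\Bigr\|_\cH^2\le2M\int_0^1m_s^2\di s .
\]
The bounds on $h^1$ follow from \eqref{eq:follmer}.

Finally, $\xi_j(h^t)=\int_0^tb^j_s(Y^s)\di s=x^j_t-x^j_0$ for all $j$ and $t$. Thus $x_t=\xi(Y^0+h^t)$ for all $t$, which means that $Y^t=Y^0+h^t$.
\end{proof}

Since $Y^0\sim\mu$, we have $Y^0\in\Omega_0$ almost surely. By Lemma \ref{lem:shift},
\[
\bY^t:=\Psi(Y^t)=T_{h^t}\bY^0
\]
is then a continuous curve in $\bOm$, with $\bY^0\sim\bmu$ and $\bY^1\sim\bnu$.

\begin{lemma}\label{lem:velocity}
Let $a<b$ be points of $\cP$ and let $z_t=\bY^t_{a,b}$. Almost surely, $z$ is continuous on $[0,1]$ and locally absolutely continuous on each $[t_{k-1},t_k)$, and for almost every $t$
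\begin{equation}\label{eq:velocity}
z_t^{-1}\dot z_t=\mathbf 1_{[a,b)}(t)\,\Ad_{(\bY^t_{t,b})^{-1}}\bar u_t+J^{a,b}_{\bY^t}\bar K_t .
\end{equation}
\end{lemma}

\begin{proof}
Let $t<t'$ lie in a compact subinterval of $[t_{k-1},t_k)$. Then $\bY^{t'}=T_\ell\bY^t$ with $\ell=h^{t'}-h^t$, and
\[
\|\dot\ell\|_{L^1}\le\int_t^{t'}\bigl(|\bar u_s|+\|\bar K_s\|_\cH\bigr)\di s .
\]
The paths $\bY^t$ form a bounded set, so Lemma \ref{lem:shift}(iii) gives
\[
z_t^{-1}z_{t'}=\mathbf 1_{[a,b)}(t)\int_t^{t'}\Ad_{(\bY^t_{s,b})^{-1}}\bar u_s\di s+\int_t^{t'}J^{a,b}_{\bY^t}\bar K_s\di s+O\bigl(\|\dot\ell\|_{L^1}^2\bigr).
\]
This proves absolute continuity. If $t$ is a Lebesgue point of $\bar u$ and of $\bar K$, the error is $O((t'-t)^2)$. Dividing by $t'-t$ and letting $t'\downarrow t$ gives \eqref{eq:velocity}.
\end{proof}

\subsection{The transport inequalities}
We can now prove Theorem \ref{thm:A} and Theorem \ref{thm:B}(i).

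\begin{theorem}\label{thm:main}
Let $\G$ have rank $d$ and step $r$. There is $M=M(d,r)$ such that, for every partition $\cP$ and every $\bnu$ with $H(\bnu\|\bmu)<\infty$:
\begin{itemize}
\item[(i)] some coupling $(\bX,\bY)$ of $\bmu$ and $\bnu$ satisfies
\[
\E\bigl[C_\cH^2(\bX,\bY)+C_\cP^2(\bX,\bY)\bigr]\le(2+5M)\cdot2H(\bnu\|\bmu);
\]
\item[(ii)] some coupling $(\bX,\bY)$ of $\bmu$ and $\bnu$ satisfies
\[
\E\bigl[C_\cH^2(\bX,\bY)+d_\cP^2(\bX,\bY)\bigr]\le c_\cP\,H(\bnu\|\bmu).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Take $(\bX,\bY)=(\bY^0,\bY^1)$. Then $C_\cH(\bX,\bY)=\|h^1\|_\cH$, which is bounded by Proposition \ref{prop:flow}.

For each $t$, the law of $Y^t$ is absolutely continuous with respect to $\mu$. So the identity in Proposition \ref{prop:corr}(iv) holds almost surely at the path $Y^t$, on $[t,t_k]$ and on each later interval of $\cP$. By linearity it holds for all $v$ at once. By Fubini's theorem, almost surely it holds for almost every $t$.

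(i) Let $\sigma=0$ and $[a,b]=[t_{k-1},t_k]$. For $t\notin[a,b)$, the time derivative of $\bar K_t$ vanishes on $[a,b]$, so the right-hand side of \eqref{eq:velocity} is zero. For $t\in[a,b)$ it equals $\bar w^k_t\in\cV_1$, by Proposition \ref{prop:corr}(iv). Hence $z$ is horizontal away from the points of $\cP$. By continuity at those points,
\[
\dcc(\bX_{a,b},\bY_{a,b})\le\int_a^b|\bar w^k_t|\di t .
\]
Cauchy--Schwarz and \eqref{eq:moments} give $\tau_k^{-1}\E\,\dcc^2(\bX_{a,b},\bY_{a,b})\le M\int_a^bm_t^2\di t$. Summing over $k$, we obtain $\E\,C_\cP^2(\bX,\bY)\le M\cdot2H(\bnu\|\bmu)$.

(ii) Let $\sigma=1$, and let $\Xi^l_t$ be the right-hand side of \eqref{eq:velocity} for $[a,b]=[0,t_l]$. Take $t\in[t_{k-1},t_k)$. Then $\Xi^l_t=0$ for $l<k$, and $\Xi^k_t=\bar w^k_t$ as above. For $l>k$, splitting the integral at $t_{l-1}$ gives
\[
\Xi^l_t=\Ad_{(\bY^t_{t_{l-1},t_l})^{-1}}\Xi^{l-1}_t+J^{t_{l-1},t_l}_{\bY^t}\bigl(\kappa^{t_{l-1},t_l}(Y^t)\,\bar w^{l-1}_t\bigr).
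\]
By induction and Proposition \ref{prop:corr}(iv), $\Xi^l_t=\bar w^l_t\in\cV_1$. As in (i), it follows that $\E\,\dcc^2(\bX_{t_l},\bY_{t_l})\le M^n\int_0^1m_t^2\di t$. Now sum over $l$.

So far $M$ depends on $\G$. Let $\mathbb F$ be the free Carnot group of rank $d$ and step $r$. The homomorphism $\mathbb F\to\G$ that is the identity on $\cV_1$ is $1$-Lipschitz and commutes with lifts and shifts. Hence the pair $(Y^0,Y^1)$ constructed for $\mathbb F$ satisfies the same bounds on $\G$, and we may use the constant $M$ of $\mathbb F$.
\end{proof}

\begin{corollary}[Top-down projection]\label{cor:topdown}
With $\alpha$ as in Theorem \ref{thm:A}, we have $\bmu_1\in\Tc_2(\G,\dcc,\alpha)$.
\end{corollary}

\begin{proof}
Given a probability measure $\rho\,\bmu_1$ on $\G$, let $\bnu$ have density $\bom\mapsto\rho(\bom_1)$ with respect to $\bmu$. Its endpoint law is $\rho\,\bmu_1$, and $H(\bnu\|\bmu)=H(\rho\,\bmu_1\|\bmu_1)$. Apply Theorem \ref{thm:A} with $\cP=\{0,1\}$.
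\end{proof}

\begin{remark}
The conclusion of Corollary \ref{cor:topdown} also follows from \cite{BY26}; what is new is that it is the projection of a Cameron--Martin inequality on path space. If the correction is omitted, that is $K=0$, Proposition \ref{prop:flow} gives $\bmu\in\Tc_2(\bOm,C_\cH,1)$. So the inequality of \cite{FKLLR26}, with its constant, holds on $\bOm$ in every step.
\end{remark}

\section{Limits of horizontal control}\label{sec:sharp}

Throughout this section $r\ge2$. Given a unit vector $v\in\R^d$, let $\bnu^\eps$ be the law of the shift of $\bB$ by the path $t\mapsto\eps tv$. By the Cameron--Martin theorem,
\begin{equation}\label{eq:CM}
H(\bnu^\eps\|\bmu)=\frac{\eps^2}2,\qquad\bnu^\eps_1=\exp\Bigl(\eps\langle v,\pi_1x\rangle-\frac{\eps^2}2\Bigr)\bmu_1 .
\end{equation}
The rescaled increment $\delta_{1/\sqrt\tau}\,\bom_{s,s+\tau}$ has law $\bmu_1$ under $\bmu$, and law $\bnu_1^{\eps\sqrt\tau}$ under $\bnu^\eps$.

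Let $\nabla=(V_1,\dots,V_d)$, and let $\widehat\nabla=(\widehat V_1,\dots,\widehat V_d)$ be the corresponding right-invariant fields. For $\phi\in C_c^\infty(\G)$ and $p\in(1,2]$ there is $C$ such that, for all $x,g,g'\in\G$,
\begin{equation}\label{eq:taylor}
\bigl|\phi(g^{-1}xg')-\phi(x)-\langle\pi_1g',\nabla\phi(x)\rangle+\langle\pi_1g,\widehat\nabla\phi(x)\rangle\bigr|\le C\bigl(|g|_\G^p+|g'|_\G^p\bigr).
\end{equation}
Indeed, if $|g|_\G,|g'|_\G\le1$, only $x$ in a fixed compact set matters, and we use Taylor's formula in $(g,g')$ together with \eqref{eq:norm}. Otherwise the left-hand side is at most $C(|g|_\G+|g'|_\G)$.

\subsection{Failure of the Gaussian constant}

\begin{proposition}\label{prop:const}
There are $v$ and $c,\eps_0>0$ such that
\[
\T^2_{C_\cP,2}(\bmu,\bnu^\eps)\ge(1+c)\eps^2\qquad\text{whenever }\eps^2\max_k\tau_k\le\eps_0^2 .
\]
\end{proposition}

\begin{proof}
Write $x_i=\langle V_i,\pi_1x\rangle$. Suppose that $V_i\log\mathfrak p=-x_i$ for all $i$. Then $[V_i,V_j]\mathfrak p=0$ for all $i,j$, so $\mathfrak p$ is constant along a non-trivial one-parameter subgroup. This is impossible. Hence there are $v=V_i$ and $\phi\in C_c^\infty(\G)$ with
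\[
c_1:=\int(x_i\phi-V_i\phi)\di\bmu_1=\int\phi\,(x_i\mathfrak p+V_i\mathfrak p)\di x\ne0 .
\]
Let $(x,xg)$ be a coupling of $\bmu_1$ and $\bnu_1^\eps$ with $\E|g|_\G^2\le2\eps^2$. By \eqref{eq:CM},
\[
\E\,\pi_1g=\eps v,\qquad\E[\phi(xg)-\phi(x)]=\eps\int x_i\phi\di\bmu_1+O(\eps^2).
\]
Comparing with \eqref{eq:taylor} for $p=2$, we get $\E\langle\pi_1g-\eps v,\nabla\phi(x)\rangle=c_1\eps+O(\eps^2)$. So there are $c\in(0,1)$ and $\eps_0>0$ such that, for $\eps\le\eps_0$,
\[
\E|g|_\G^2\ge\E|\pi_1g|^2=\eps^2+\E|\pi_1g-\eps v|^2\ge(1+c)\eps^2 .
\]
Thus $\T^2_{\dcc,2}(\bmu_1,\bnu_1^\eps)\ge(1+c)\eps^2$ for $\eps\le\eps_0$. Applying this to each rescaled increment gives
\[
\T^2_{C_\cP,2}(\bmu,\bnu^\eps)\ge\sum_k\T^2_{\dcc,2}\bigl(\bmu_1,\bnu_1^{\eps\sqrt{\tau_k}}\bigr)\ge(1+c)\eps^2 .\qedhere
\]
\end{proof}

In view of \eqref{eq:CM}, this proves Theorem \ref{thm:C}(i).

\begin{remark}
Let $C_n$ be the cost $C_\cP$ of the dyadic partition of mesh $2^{-n}$. At the end of \cite[Section 6.4]{FKLLR26} it is asked whether the $\Gamma$-convergence $C_n\to C_\cH$ persists under marginal constraints with bounded entropy. As noted there, this would imply $\T_{C_n,2}(\bmu,\bnu)\to\T_{C_\cH,2}(\bmu,\bnu)$ whenever $H(\bnu\|\bmu)<\infty$. The answer is no. For $\bnu=\bnu^\eps$ with $\eps=1$, Proposition \ref{prop:const} gives
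\[
\liminf_{n\to\infty}\T_{C_n,2}(\bmu,\bnu)\ge\sqrt{1+c}>1\ge\T_{C_\cH,2}(\bmu,\bnu).
\]
\end{remark}

\subsection{Failure for adapted couplings}
We use adapted (bicausal) couplings in the sense of \cite[Section 2.1]{FKLLR26}, and write $\T^{\mathrm{ad}}$ for the infimum over them. The only property needed is that $X=\pi_1\bX$ remains a Brownian motion in the filtration generated by $(\bX,\bY)$.

\begin{proposition}\label{prop:adapted}
If $[v,\cV_1]\ne0$, then $\eps^{-1}\T^{\mathrm{ad}}_{C_\cH\vee C_\cP,2}(\bmu,\bnu^\eps)\to\infty$ as $\eps\to0$, for every $\cP$.
\end{proposition}

\begin{proof}
Put $b=t_1$. Suppose that, along a sequence $\eps\to0$, there are adapted couplings with $\bY=T_h\bX$ and $\E[\|h\|_\cH^2+\dcc^2(\bX_b,\bY_b)]=O(\eps^2)$. The process $h=\pi_1\bY-X$ is adapted, and $\E h_s=\eps sv$. Integration by parts gives
\[
N:=\pi_2J^{0,b}_{\bX}h=\int_0^b[\dot h_s,X_b-X_s]\di s=\int_0^b[h_s,\mathrm dX_s].
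\]
Lemma \ref{lem:shift}(iii) and \eqref{eq:norm} show that $\|N\|_{L^1}=O(\eps^2)$. It\^o's isometry shows that $\|N\|_{L^2}=O(\eps)$. By interpolation, $\|N\|_{L^{3/2}}=O(\eps^{4/3})$. On the other hand, the inequalities of Doob, Burkholder--Davis--Gundy and Jensen give
\[
\|N\|_{L^{3/2}}\ge c\,\E\Bigl(\int_0^b\sum_i|[h_s,V_i]|^2\di s\Bigr)^{1/2}\ge c\Bigl(\int_0^b\sum_i|[\eps sv,V_i]|^2\di s\Bigr)^{1/2}=c'\eps
\]
with $c'>0$. This is a contradiction for small $\eps$.
\end{proof}

This proves Theorem \ref{thm:C}(ii).

\subsection{Failure for the uniform distance}
The next result proves Theorem \ref{thm:B}(ii). The obstruction is that the displacement between the two paths must be correlated with the noise on every time scale.

\begin{theorem}\label{thm:uniform}
We have $\bmu\in\Tc_1(\bOm,d_\infty,\alpha)$ for some $\alpha>0$. On the other hand, there is $v$ such that, for every $p>1$,
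\[
\lim_{\eps\to0}\ \frac1{\eps^p}\,\inf\,\E\int_0^1\dcc^p(\bX_t,\bY_t)\di t=\infty,
\]
where the infimum is over all couplings of $\bmu$ and $\bnu^\eps$. In particular, no $\Tc_p$ inequality with $p>1$ holds for $d_\infty$.
\end{theorem}

\begin{proof}
The variable $\sup_t|\bB_t|_\G$ has Gaussian tails \cite[Chapters 9 and 13]{FV10}. This implies a $\Tc_1$ inequality by \cite[Theorem 2.3]{DGW04}. For the second claim we may assume $p\le2$. Let $q$ be the conjugate exponent.

\emph{Step 1: a test function.}
Suppose that $\nabla\mathfrak p=\widehat\nabla\mathfrak p$. Then $\mathfrak p$ is invariant under conjugation by $\exp(tV_i)$ for all $i$ and $t$. If $[V_i,V_j]\ne0$, the orbit of $\exp V_j$ under these conjugations is unbounded. This is impossible, since $\mathfrak p$ is positive and vanishes at infinity. Hence there is $\phi\in C_c^\infty(\G)$ for which
\[
w=\int\nabla\phi\di\bmu_1\qquad\text{and}\qquad\widehat w=\int\widehat\nabla\phi\di\bmu_1
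\]
are different. Let $c_0=|\widehat w-w|$ and $v=(\widehat w-w)/c_0$.

\emph{Step 2: one scale.}
Suppose that, along a sequence $\eps\to0$, there are couplings for which $g_t=\bX_t^{-1}\bY_t$ satisfies
\[
\E\int_0^1|g_t|_\G^p\di t\le(\Lambda\eps)^p
\]
with $\Lambda$ fixed. Let $y_t=\pi_1g_t$, so that $\E y_t=\eps tv$. For $t=s+\tau$, set
\[
\zeta_{s,t}=\delta_{1/\sqrt\tau}\,\bX_{s,t},\qquad U_{s,t}=\nabla\phi(\zeta_{s,t})-w,\qquad\widehat U_{s,t}=\widehat\nabla\phi(\zeta_{s,t})-\widehat w .
\]
The variables $U_{s,t}$ and $\widehat U_{s,t}$ are bounded and centred.

We have $\bY_{s,t}=g_s^{-1}\bX_{s,t}\,g_t$. By \eqref{eq:CM}, the means of $\phi(\delta_{1/\sqrt\tau}\bY_{s,t})$ and $\phi(\zeta_{s,t})$ differ by $O(\eps\sqrt\tau)$. Apply \eqref{eq:taylor} at $x=\zeta_{s,t}$ with the dilated displacements, and multiply by $\sqrt\tau$. Since
\[
\E\langle y_s,\widehat w\rangle-\E\langle y_t,w\rangle=c_0\eps s+O(\eps\tau),
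\]
we obtain
\begin{equation}\label{eq:onescale}
c_0\eps s\le\E\langle y_t,U_{s,t}\rangle-\E\langle y_s,\widehat U_{s,t}\rangle+C\eps\tau+C\tau^{(1-p)/2}\,\E\bigl[|g_s|_\G^p+|g_t|_\G^p\bigr].
\end{equation}

Take $\tau\le1/4$ and integrate over $s\in I=[1/4,3/4]$. In the first term on the right, use $t$ as the variable and replace its range $I+\tau$ by $I$. By H\"older's inequality, this costs at most $C\tau^{1/q}\Lambda\eps$. Therefore
\begin{equation}\label{eq:integrated}
\frac{c_0\eps}4\le\int_I\E\bigl\langle y_s,\,U_{s-\tau,s}-\widehat U_{s,s+\tau}\bigr\rangle\di s+C(1+\Lambda)\eps\tau^{1/q}+C\tau^{(1-p)/2}(\Lambda\eps)^p .
\end{equation}

\emph{Step 3: many scales.}
Fix $s\in I$. Both $\tau\mapsto\bX_{s,s+\tau}$ and $\tau\mapsto\bX_{s-\tau,s}^{-1}$ are Brownian motions on $\G$. By scaling, each of the sequences $(\zeta_{s,s+4^{-j}})_{j\ge1}$ and $(\zeta_{s-4^{-j},s})_{j\ge1}$ is stationary, with a law that depends neither on $s$ nor on the coupling. By Blumenthal's zero--one law each has a trivial tail, and so is ergodic. The ergodic theorem and boundedness give
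\[
\rho_N:=\Bigl\|\frac1N\sum_{j=1}^NU_{s-4^{-j},s}\Bigr\|_{L^q}+\Bigl\|\frac1N\sum_{j=1}^N\widehat U_{s,s+4^{-j}}\Bigr\|_{L^q}\longrightarrow0 .
\]
Average \eqref{eq:integrated} over $\tau=4^{-j}$, $j=1,\dots,N$, apply H\"older's inequality and divide by $\eps$. This yields
\[
\frac{c_0}4\le\Lambda\rho_N+\frac{C(1+\Lambda)}N+C(N)\Lambda^p\eps^{p-1}.
\]
Letting $\eps\to0$ and then $N\to\infty$ gives $c_0\le0$, a contradiction.
\end{proof}

\section{Beyond Carnot groups}\label{sec:beyond}

The last paragraph of the proof of Theorem \ref{thm:main} uses only a $1$-Lipschitz homomorphism from the free group. Such a homomorphism exists onto every simply connected nilpotent Lie group of step at most $r$ whose Lie algebra is generated by a $d$-dimensional horizontal subspace. So Theorem \ref{thm:main} holds on these groups as well, stratified or not, with the same constants.

We have not determined the best constant in Theorem \ref{thm:A}, nor the rate of divergence in Theorem \ref{thm:uniform}. We also do not know whether Theorem \ref{thm:A} has a log-Sobolev counterpart, in which the Malliavin gradient is restricted to the directions that move the endpoint horizontally.

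\end{document}
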